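\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools,a4wide,enumerate}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\inner}[1]{\langle#1\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\di}{\,\mathrm{d}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[The factorization method for indefinite inclusions]{The factorization method for indefinite inclusions in electrical impedance tomography}
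\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The factorization method decides whether a point lies in a conductivity inclusion by testing whether a dipole voltage is in the range of $\abs{\Lambda(1)-\Lambda(\gamma)}^{1/2}$. It is a long-standing open problem whether this test is correct when the conductivity $\gamma$ lies above the background value in some places and below it in others. We settle the problem in the plane. The test is correct whenever the more conductive and the less conductive parts are separated, and it can reject almost every point when they touch. In every dimension $d\geq2$ we prove that the test is correct for smooth interfaces with jumps of both signs and an arbitrary interior, provided that one additive contrast parameter avoids a set of Hausdorff dimension zero. With the same proviso, one explicit weight in the Picard series makes the test correct for every bounded measurable conductivity, with no condition on signs or regularity. All results hold for data on an arbitrary open part of the boundary.
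\end{abstract}

\maketitle

{\narrower\noindent Keywords: electrical impedance tomography, factorization method, indefinite inclusions, partial data reconstruction.\par}
\smallskip
{\narrower\noindent 2020 Mathematics Subject Classification: 35R30, 35R05, 47A55, 47B50.\par}

\section{Introduction}

Let $\Omega\subset\R^d$, $d\geq2$, be a bounded smooth domain, and let $\Gamma$ be a non-empty relatively open part of $\partial\Omega$. We write $L^\infty_+(\Omega)$ for the real bounded measurable functions with positive essential infimum, and we put
\[
H:=\Bigl\{f\in L^2(\Gamma)\Bigm| \int_\Gamma f\di S=0\Bigr\},\qquad
H^1_\diamond(\Omega):=\bigl\{v\in H^1(\Omega)\bigm| v|_\Gamma\in H\bigr\}.
\]
In a body of conductivity $\sigma\in L^\infty_+(\Omega)$, a current $f\in H$ produces the potential $u_f^\sigma\in H^1_\diamond(\Omega)$ given by
\[
\int_\Omega\sigma\nabla u_f^\sigma\cdot\nabla v\di x=\int_\Gamma fv\di S\qquad\text{for all } v\in H^1(\Omega).
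\]
The local Neumann-to-Dirichlet map $\Lambda(\sigma)f:=u^\sigma_f|_\Gamma$ is compact and self-adjoint on $H$. We abbreviate $u_f:=u_f^1$.

Inclusion detection is the following form of Calder\'on's problem \cite{Calderon} in electrical impedance tomography (EIT):
\[
\textit{Given that $\gamma=1$ outside an unknown inclusion $D$, find $D$ from $F:=\Lambda(1)-\Lambda(\gamma)$.}
\]
The factorization method, invented by Kirsch \cite{Kirsch} for scattering and brought to EIT by Br\"uhl and Hanke \cite{Bruhl,BruhlHanke}, proposes an explicit answer. For $z\in\Omega$ and a unit vector $p$, define the dipole voltage $\varphi_{z,p}\in H$ by $\inner{\varphi_{z,p},f}=p\cdot\nabla u_f(z)$. We say that \emph{the range test is correct} if, for all $z\in\Omega\setminus\partial D$ and all $p$,
\begin{equation}\label{eq:test}
z\in D\qquad\text{if and only if}\qquad\varphi_{z,p}\in\ran\abs F^{1/2}.
\end{equation}
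Let $\mu_n$ be the non-zero eigenvalues of $F$, ordered by decreasing modulus, let $\psi_n$ be corresponding orthonormal eigenvectors, and put
\[
a_n(z,p):=\frac{\abs{\inner{\varphi_{z,p},\psi_n}}^2}{\abs{\mu_n}},\qquad \ell_n:=1+\bigl|\log\abs{\mu_n}\bigr|.
\]
For injective $F$, the right-hand side of \eqref{eq:test} says that the Picard series $\sum_n a_n(z,p)$ converges. Thus one diagonalization of the data tests all points of $\Omega$.

The known proofs of \eqref{eq:test} require $\gamma-1$ to have a single sign; see \cite{Bruhl,GebauerHyvonen,KirschGrinberg}. Whether the test is also correct for \emph{indefinite} inclusions, where both signs occur, is a long-standing question, recorded for instance in \cite{Harrach,HarrachUllrich}. The closest earlier results are those of Grinberg and Kirsch \cite{GrinbergKirsch}, Schmitt \cite{Schmitt}, and Harrach \cite{Harrach}. They assume that a region separating the two signs is known in advance, and they use it to replace $F$ by a definite operator. In scattering, Audibert \cite{Audibert} allows sign changes in the interior, as long as the contrast has one sign near the boundary. To our knowledge, no proof or disproof of \eqref{eq:test} has been given for jumps of both signs on $\partial D$.

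This gap was one motivation for the monotonicity method of Harrach and Ullrich \cite{HarrachUllrich}, which treats indefinite inclusions by checking operator inequalities over a family of test sets; see \cite{GJZ} for a recent extension. Garde \cite{Garde} used that method to reconstruct piecewise constant layered conductivities (PCLC), whose layers may carry jumps of either sign, and expected that the factorization method could play a similar role under stronger assumptions.

In this paper we study the operator $\abs F^{1/2}$ itself, with no information on where the signs occur. We prove the following.
\begin{enumerate}[(A)]
\item In a simply connected planar domain, the range test is correct whenever $D=D^+\cup D^-$, the closures of $D^\pm$ are disjoint, and $\pm(\gamma-1)\geq c>0$ on $D^\pm$. No regularity of $\gamma$ or $\partial D$ is needed (Theorem~\ref{thm:plane}).
\item Let $d\geq2$, and let $\partial D$ be smooth, with $\gamma|_D$ smooth near $\partial D$. The range test is correct for $\gamma+t\chi_D$ for all $t$ such that the jump on $\partial D$ vanishes nowhere, apart from a set of $t$ of Hausdorff dimension zero (Theorem~\ref{thm:smooth}).
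\item Let $d\geq2$, and let $\gamma$ be merely measurable. For all $t$ outside a set of Hausdorff dimension zero, the data of $\gamma+t\chi_D$ satisfy, for $z\notin\partial D$,
\begin{equation}\label{eq:weighted}
z\in D\qquad\text{if and only if}\qquad\sum_n e^{-\sqrt{\ell_n}}\,a_n(z,p)<\infty.
\end{equation}
Here there is no assumption on signs or on the regularity of $\partial D$ (Theorem~\ref{thm:weighted}).
\item The separation in (A) and the weight in (C) cannot be omitted. Let $D$ be a disc whose two halves have constant conductivities. For almost every pair of values in an explicit open set, the range test rejects almost every dipole in $\Omega$ (Theorem~\ref{thm:failure}).
\end{enumerate}
The class in (C) is large enough that in three dimensions the data need not determine $\gamma$, according to the recent preprint \cite{OpenAI}. Some exceptional values of $t$ must be allowed in (B) and (C). We have not been able to decide whether any occur for $d\geq3$ under the sign hypotheses of (A); see Remark~\ref{rem:open}.

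Section~\ref{sec:setting} states the assumptions and explains the ideas, and section~\ref{sec:lemmas} collects five lemmas. Section~\ref{sec:plane} treats the plane. Section~\ref{sec:generic} bounds the set of exceptional contrasts, which leads to (C) and (B) in sections~\ref{sec:weighted} and~\ref{sec:smooth}. Section~\ref{sec:summary} describes the resulting method, and section~\ref{sec:failure} contains the counterexample.

\section{The setting}\label{sec:setting}

The first assumption below is in force throughout. The other two are used only where stated.

\begin{assumption}\label{as:basic}
$D$ is a non-empty open set, $\overline D\subset\Omega$, and $\Omega\setminus\overline D$ is connected. The conductivity $\gamma\in L^\infty_+(\Omega)$ equals $1$ almost everywhere outside $D$.
\end{assumption}

\begin{assumption}[Separated signs]\label{as:signs}
$D=D^+\cup D^-$ for open sets $D^\pm$ with disjoint closures. There are $c>0$ and a compact, possibly empty, set $K\subset D$ such that $\pm(\gamma-1)\geq c$ almost everywhere in $D^\pm\setminus K$.
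\end{assumption}

\begin{assumption}[Smooth jump]\label{as:smooth}
$D$ has $C^\infty$ boundary. Near $\partial D$, the function $\gamma|_D$ is $C^\infty$ up to the boundary, and its trace on $\partial D$ is nowhere equal to $1$.
\end{assumption}

Let $\chi_D$ be the characteristic function of $D$. The \emph{shifts} of $\gamma$ are
\[
\gamma_t:=\gamma+t\chi_D,\qquad t\in I:=\bigl(-\operatorname{ess\,inf}_D\gamma,\ \infty\bigr).
\]
For all but countably many $t$ we have $\gamma_t\neq1$ almost everywhere in $D$. Define
\[
S:H\to L^2(D)^d,\quad Sf:=\nabla u_f|_D,\qquad X:=\overline{\ran S}.
\]
By unique continuation, $S$ is injective. For $E\in L^2(D)^d$, let $w^E\in H^1_\diamond(\Omega)$ solve
\begin{equation}\label{eq:wE}
\int_\Omega\gamma\nabla w^E\cdot\nabla v\di x=\int_D(\gamma-1)E\cdot\nabla v\di x\qquad\text{for all } v\in H^1(\Omega),
\end{equation}
and put
\[
RE:=E-\nabla w^E|_D,\qquad TE:=(\gamma-1)RE.
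\]
Thus $RE$ is the total field caused by the applied field $E$, and $TE$ is the induced polarization. As recalled in Lemma~\ref{lem:fact}, $F=S^*TS$. The operators belonging to $\gamma_t$ are denoted $R_t$, $T_t$, and $F_t$.

\begin{definition}\label{def:tame}
We call $\gamma$ \emph{neutral} if $S^*TE=0$ for some non-zero $E\in X$. We call $\gamma$ \emph{tame} if there are $C,r>0$ such that
\begin{equation}\label{eq:tame}
\norm{Sf}^2\leq Ck^r\bigl(e^{-k}\norm f^2+e^{k}\norm{Ff}^2\bigr)\qquad\text{for all $f\in H$ and all integers $k\geq1$}.
\end{equation}
\end{definition}

\begin{remark}[Related to Definition~\ref{def:tame}]\label{rem:tame}\
\begin{enumerate}[(1)]
\item If $\gamma$ is tame, then $F$ is injective, as one sees by letting $k\to\infty$. The choice $f=\psi_n$ and $k=\lfloor\ell_n\rfloor$ gives, with a new constant,
\begin{equation}\label{eq:eigen}
\norm{S\psi_n}^2\leq C\ell_n^{\,r}\abs{\mu_n}.
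\end{equation}
\item For fixed $D$, both properties define Borel sets of conductivities in the $L^\infty$-norm. Indeed, \eqref{eq:tame} is a closed condition for fixed $C$ and $r$. By weak compactness, so is the existence of $E\in X$ with $\norm E\leq1$, $\inner{E,E_0}\geq1$, and $S^*TE=0$, and we may let $E_0$ run through a countable dense subset of $X$.
\end{enumerate}
\end{remark}

Here are the ideas behind the proofs. For a definite inclusion, $\abs{\inner{Ff,f}}$ is comparable to $\norm{Sf}^2$, and \eqref{eq:test} follows. For an indefinite inclusion the two signs can cancel in $\inner{Ff,f}$. The danger is that an eigenvalue $\mu_n$ is far smaller than the energy $\norm{S\psi_n}^2$ that its eigenvector sends into $D$.

In the plane we undo the cancellation. We multiply the complex gradient of $u_f$ by a holomorphic function that is close to $\pm1$ on $D^\pm$, which gives another admissible current. Operators that reverse a sign in this way are familiar from Krein space theory \cite{Curgus} and from T-coercivity \cite{BCH}. The resulting inequality \eqref{eq:help} is an analogue of the one Volkmer \cite{Volkmer} studied for indefinite Sturm--Liouville problems.

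For $d\geq3$ there are no such multipliers, and we show instead that severe cancellation is rare. Fields that suffer from it at two different values of $t$ are almost orthogonal. At accuracy $e^{-k}$, all these fields lie near a space of dimension $O(k^d)$, so only $O(k^d)$ short intervals of $t$ are affected. This is in the spirit of Wegner's estimate \cite{Wegner} and of the zero-dimensional sets of exceptional couplings in \cite{RJLS}.

\section{Notational remarks and lemmas}\label{sec:lemmas}

The symbols $\inner{\cdot,\cdot}$ and $\norm\cdot$ without subscript refer to the $L^2$-space in which the arguments lie, or to the operator norm. Spaces are real until section~\ref{sec:failure}. Positive constants $c$ and $C$ may change from line to line. For $q\in L^2(\Omega)^d$, let $w_q\in H^1_\diamond(\Omega)$ solve
\begin{equation}\label{eq:wq}
\int_\Omega\nabla w_q\cdot\nabla v\di x=\int_\Omega q\cdot\nabla v\di x\qquad\text{for all } v\in H^1(\Omega).
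\end{equation}
Then $\norm{w_q}_{H^1(\Omega)}\leq C\norm q$. Fields on $D$ are extended by zero. Taking $v=u_f$ shows that $S^*q=w_q|_\Gamma$ for $q\in L^2(D)^d$.

The first lemma is standard.

\begin{lemma}[Factorization]\label{lem:fact}
The operator $R$ is bounded, bounded below, and depends continuously on $\gamma$. The operator $T$ is self-adjoint, and
\[
RSf=\nabla u^\gamma_f|_D,\qquad u_f-u_f^\gamma=w^{Sf}=w_{TSf},\qquad F=S^*TS.
\]
For $s,t\in I$ and $E,E'\in L^2(D)^d$,
\begin{equation}\label{eq:shift}
\inner{T_tE,E'}-\inner{E,T_sE'}=(t-s)\inner{R_tE,R_sE'}.
\end{equation}
\end{lemma}

\begin{proof}
Boundedness and continuity follow from the Lax--Milgram theorem. Subtracting $\int_D(\gamma-1)\nabla w^E\cdot\nabla v\di x$ from both sides of \eqref{eq:wE} gives $w^E=w_{TE}$. Hence
\begin{equation}\label{eq:LS}
E=RE+\Pi TE,\qquad\text{where }\Pi q:=\nabla w_q|_D,
\end{equation}
and so $\norm E\leq C\norm{RE}$. The operator $\Pi$ is self-adjoint by \eqref{eq:wq}. Inserting \eqref{eq:LS} for $E$ at $t$ and for $E'$ at $s$ turns the left-hand side of \eqref{eq:shift} into $\inner{T_tE,R_sE'}-\inner{R_tE,T_sE'}$, which equals the right-hand side. The case $s=t$ shows that $T$ is self-adjoint. Finally, $u_f-u_f^\gamma$ solves \eqref{eq:wE} with $E=Sf$, which gives the remaining formulas.
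\end{proof}

\begin{lemma}[Finite rank approximation]\label{lem:rank}
For each integer $k\geq1$ there is an operator $S_k$ of rank at most $Ck^d$ with $\norm{S-S_k}\leq Ce^{-k}$. Consequently $\ell_n\geq cn^{1/d}$, and $\sum_n\abs{\mu_n}^\varepsilon\ell_n^{\,r}<\infty$ for all $\varepsilon,r>0$.
\end{lemma}

\begin{proof}
Cover $\overline D$ by finitely many balls whose radii are a small multiple of $\dist(D,\partial\Omega)$. By the interior derivative estimates for harmonic functions, $\nabla u_f$ differs on each ball from its Taylor polynomial of degree $k$ by at most $Ce^{-k}\norm f$. Let $S_kf$ consist of these polynomials, on a fixed partition of $D$ subordinate to the cover. Since $\norm{F-S^*TS_k}\leq Ce^{-k}$, we obtain $\abs{\mu_n}\leq C\exp(-cn^{1/d})$.
\end{proof}

\begin{lemma}[Propagation of smallness]\label{lem:small}
Let $Z\subset\Omega$ be compact with $\Omega\setminus Z$ connected, and let $Z'\subset\Omega\setminus Z$ be compact. There are $C>0$ and $\tau\in(0,1)$ such that, for all $q\in L^2(\Omega)^d$ supported in $Z$,
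\[
\sup_{Z'}\bigl(\abs{w_q}+\abs{\nabla w_q}\bigr)\leq C\norm{w_q}_{L^2(\Gamma)}^\tau\norm q^{1-\tau}.
\]
\end{lemma}

\begin{proof}
The function $w_q$ is harmonic in $\Omega\setminus Z$ and has zero normal derivative on $\partial\Omega$. Fix a small smooth patch $\Gamma'\subset\Gamma$. The interior H\"older stability of the Cauchy problem \cite[Theorem~1.7]{ARRV} bounds the $L^2$-norm of $w_q$ near $Z'$ by $C\norm{w_q}_{H^{1/2}(\Gamma')}^{\tau'}\norm{w_q}_{H^1(\Omega)}^{1-\tau'}$ for some $\tau'\in(0,1)$. Boundary regularity gives $\norm{w_q}_{H^1(\Gamma')}\leq C\norm q$. Interpolation on $\Gamma'$ and interior estimates now give the claim with $\tau=\tau'/2$.
\end{proof}

The next lemma is a quantitative form of the usual description of $D$ through $\ran S^*$.

\begin{lemma}[Dipoles]\label{lem:dipole}
If $z\in D$, then $\varphi_{z,p}\in\ran S^*$. If $z\in\Omega\setminus\overline D$, then there are $C>0$ and $\tau\in(0,1)$ with
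\begin{equation}\label{eq:cost}
1\leq C\norm{\varphi_{z,p}-S^*q}^\tau(1+\norm q)^{1-\tau}\qquad\text{for all }q\in L^2(D)^d,
\end{equation}
and in particular $\varphi_{z,p}\notin\ran S^*$.
\end{lemma}

\begin{proof}
Let $B$ be a small ball centred at $z$, and put $q_0:=\abs B^{-1}p\chi_B$. The mean value property gives $\varphi_{z,p}=w_{q_0}|_\Gamma$. If $z\in D$, take $B\subset D$.

If $z\notin\overline D$, take $\overline B\subset\Omega\setminus\overline D$, so that $\Omega\setminus(\overline D\cup\overline B)$ is connected. Choose $\chi\in C_c^\infty(\Omega\setminus\overline D)$ equal to $1$ near $\overline B$, and set $v(x):=\chi(x)\,p\cdot x$. Then
\[
1=\int_\Omega(q_0-q)\cdot\nabla v\di x=-\int_\Omega w_{q_0-q}\,\Delta v\di x.
\]
Since $\Delta v$ is supported in $\supp\nabla\chi$, Lemma~\ref{lem:small} with $Z=\overline D\cup\overline B$ gives \eqref{eq:cost}.
\end{proof}

\begin{lemma}[Matching Cauchy data]\label{lem:match}
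Let $\partial D$ be Lipschitz. Suppose that $v,V\in H^1(D)$ have the same trace, that $v$ is harmonic, and that for some $\varepsilon\geq0$,
\begin{equation}\label{eq:match}
\Bigl|\int_D(\gamma\nabla V-\nabla v)\cdot\nabla\phi\di x\Bigr|\leq\varepsilon\norm{\nabla\phi}_{L^2(D)}\qquad\text{for all }\phi\in H^1(D).
\end{equation}
Then $E:=\nabla v$ belongs to $X$, and $\abs{\inner{TE,Sf}}\leq C\varepsilon\norm{Sf}$ for all $f\in H$.
\end{lemma}

\begin{proof}
If $S^*q=0$, then $w_q$ vanishes outside $\overline D$ by Lemma~\ref{lem:small}, so $w_q|_D\in H^1_0(D)$. Testing \eqref{eq:wq} with an extension of $v$ gives $\inner{q,E}=\int_D\nabla w_q\cdot\nabla v\di x=0$. Thus $E\in(\ker S^*)^\perp=X$.

Let $w^0$ be $v-V$ extended by zero. By \eqref{eq:wE}, for $\phi\in H^1(\Omega)$ the integral in \eqref{eq:match} equals $\int_\Omega\gamma\nabla(w^E-w^0)\cdot\nabla\phi\di x$. Hence $\norm{\nabla(w^E-w^0)}\leq C\varepsilon$, and therefore $\norm{TE-(\gamma-1)\nabla V}\leq C\varepsilon$. Since $u_f$ is harmonic and $v-V\in H^1_0(D)$,
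\[
\int_D(\gamma-1)\nabla V\cdot\nabla u_f\di x=\int_D(\gamma\nabla V-\nabla v)\cdot\nabla u_f\di x.
\]
A second use of \eqref{eq:match} completes the proof.
\end{proof}

\section{Reconstruction of \texorpdfstring{$D$}{D} in the plane}\label{sec:plane}

In the plane we can identify the range of $\abs F^{1/2}$ exactly.

\begin{theorem}\label{thm:plane}
Let $d=2$, let $\Omega$ be simply connected, and let Assumption~\ref{as:signs} hold. Then
\begin{equation}\label{eq:range}
\ran\abs F^{1/2}=\ran S^*
\end{equation}
if and only if $\gamma$ is not neutral. If $K=\emptyset$, then \eqref{eq:range} always holds. Whenever \eqref{eq:range} holds, the range test is correct.
\end{theorem}

\begin{proof}
The last assertion follows from Lemma~\ref{lem:dipole}. By Douglas' lemma \cite{Douglas}, the identity \eqref{eq:range} is equivalent to
\begin{equation}\label{eq:equiv}
c\norm{Sf}^2\leq\inner{\abs Ff,f}\leq C\norm{Sf}^2\qquad\text{for all }f\in H.
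\end{equation}
In steps 1--4 we prove \eqref{eq:equiv}, assuming that $K=\emptyset$ or that $\gamma$ is not neutral. Let $j:=\pm1$ on $D^\pm$, and define
\[
b(f,g):=\inner{TSf,jSg}.
\]
Write $U_f:=u_f^\gamma$ and $W_f:=u_f-U_f$. Fix $\chi\in C_c^\infty(\Omega)$ with $0\leq\chi\leq1$, equal to $1$ near $\overline{D^+}$ and to $0$ near $\overline{D^-}$. Note that $\gamma=1$ on $\supp\nabla\chi$.

\emph{Step 1: $b$ is coercive.} By Lemma~\ref{lem:fact}, $W_f$ solves \eqref{eq:wq} with $q=(\gamma-1)\nabla U_f$, and it solves \eqref{eq:wE} with $E=Sf$. Test the first equation with $\chi W_f$, test the second with $(1-\chi)W_f$, and add. The terms containing $\nabla\chi$ cancel, which leaves
\[
\int_\Omega\bigl(\chi+\gamma(1-\chi)\bigr)\abs{\nabla W_f}^2\di x=\int_{D^+}(\gamma-1)\nabla U_f\cdot\nabla W_f\di x+\int_{D^-}(\gamma-1)\nabla u_f\cdot\nabla W_f\di x.
\]
In $b(f,f)=\int_Dj(\gamma-1)\nabla U_f\cdot\nabla u_f\di x$, substitute $u_f=U_f+W_f$ on $D^+$ and $U_f=u_f-W_f$ on $D^-$. This gives
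\begin{align*}
b(f,f)&=\int_{D^+}(\gamma-1)\abs{\nabla U_f}^2\di x+\int_{D^-}(1-\gamma)\abs{\nabla u_f}^2\di x+\int_\Omega\bigl(\chi+\gamma(1-\chi)\bigr)\abs{\nabla W_f}^2\di x\\
&\geq c\norm{Sf}^2-C\norm{\mathcal KSf}^2,
\end{align*}
where $\mathcal KE:=(E|_K,RE|_K)$. The operator $\mathcal K$ is compact on $X$, by the Rellich theorem and the Caccioppoli inequality applied to $u_f$ and $U_f$ on finitely many balls in $D$.

If $K=\emptyset$, then $\mathcal K=0$. Otherwise $S^*T$ is injective on $X$, and for each $\varepsilon>0$ there is $C_\varepsilon$ with
\[
\norm{\mathcal KE}\leq\varepsilon\norm E+C_\varepsilon\norm{S^*TE}\qquad\text{for }E\in X.
\]
Indeed, if this failed there would be unit vectors $E_n\in X$ with $\norm{\mathcal KE_n}\geq\varepsilon$ and $S^*TE_n\to0$. They would tend weakly to zero, contradicting compactness. In both cases we conclude that
\begin{equation}\label{eq:coercive}
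c\norm{Sf}^2\leq b(f,f)+C\norm{Ff}^2.
\end{equation}

\emph{Step 2: holomorphic multipliers.} Identify $\R^2$ with $\mathbb C$. Let $\Psi$ map $\Omega$ conformally onto the upper half of the unit disc, sending a closed arc in $\Gamma$ onto the semicircle. Then $\Psi$ is continuous on $\overline\Omega$ and real on $\partial\Omega\setminus\Gamma$. The union of $\Psi(\overline D)$ and its mirror image in the real axis has connected complement. By Runge's theorem and symmetrization, there is a polynomial $Q$ with real coefficients such that $\abs{Q\circ\Psi-j}\leq1/5$ on $D$. For $n\geq0$ put
\[
P_n:=Q_n\circ Q\circ\Psi,\qquad Q_n(\zeta):=\int_0^\zeta(1-s^2)^n\di s\Big/\int_0^1(1-s^2)^n\di s.
\]
We have $Q_n(\pm1)=\pm1$, the denominator is at least $1/(n+1)$, and $\abs{1-s^2}\leq11/25$ when $\abs{s\mp1}\leq1/5$. Hence $P_n$ is holomorphic in $\Omega$, real on $\partial\Omega\setminus\Gamma$, and for some $A>1$,
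\[
\sup_D\abs{P_n-j}\leq C2^{-n},\qquad\sup_\Omega\abs{P_n}\leq CA^n.
\]

For $g\in H$, the function $\Phi:=\partial_1u_g-i\partial_2u_g$ lies in the Hardy space of $\Omega$, and $\norm\Phi_{L^2(\partial\Omega)}\leq C\norm g$. On a disc this is immediate from Fourier series, and the general case follows because the Riemann map onto a disc is a diffeomorphism of the closures. Let $v$ be the real part of a primitive of $P_n\Phi$. With the outer normal $\nu$ viewed as a complex number, the Neumann datum of $v$ is $g_n:=\re(\nu P_n\Phi)$. It has mean zero, and on $\partial\Omega\setminus\Gamma$ it equals $P_n\partial_\nu u_g=0$. Thus $g_n\in H$ and
\[
\norm{g_n}\leq CA^n\norm g,\qquad\norm{Sg_n-jSg}\leq C2^{-n}\norm{Sg}.
\]
Since $\inner{TSf,Sg_n}=\inner{Ff,g_n}$, it follows that
\begin{equation}\label{eq:bilinear}
\abs{b(f,g)}\leq CA^n\norm{Ff}\norm g+C2^{-n}\norm{Sf}\norm{Sg}\qquad\text{for all }n\geq0.
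\end{equation}
Take $g=f$, fix a large $n$, and use \eqref{eq:coercive}. We obtain
\begin{equation}\label{eq:help}
\norm{Sf}^2\leq C\norm f\norm{Ff}.
\end{equation}
In particular, $F$ is injective.

\emph{Step 3: $b$ is nearly symmetric.} Consider the antisymmetric form
\[
\omega(v,v'):=\int_\Omega\nabla\chi\cdot(v'\nabla v-v\nabla v')\di x=\int_\Omega\sigma\bigl(\nabla v\cdot\nabla(\chi v')-\nabla v'\cdot\nabla(\chi v)\bigr)\di x,
\]
where the second expression is valid for both $\sigma=1$ and $\sigma=\gamma$. It shows that
\[
\omega(u_f,u_g)=\omega(U_f,U_g)=0,\qquad\omega(W_f,u_g)=\int_{D^+}TSf\cdot Sg\di x.
\]
The last identity gives $b(f,g)=2\omega(W_f,u_g)-\inner{Ff,g}$. Expanding $\omega(u_f-W_f,u_g-W_g)=0$, we find $b(f,g)-b(g,f)=2\omega(W_f,W_g)$. Since $W_f=w_{TSf}$ has trace $Ff$ on $\Gamma$, Lemma~\ref{lem:small} yields
\begin{equation}\label{eq:defect}
\abs{b(f,g)-b(g,f)}\leq C\bigl(\norm{Ff}\norm{Fg}\bigr)^\tau\bigl(\norm{Sf}\norm{Sg}\bigr)^{1-\tau}.
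\end{equation}

\emph{Step 4: summation.} Let $f$ be a finite combination of the $\psi_n$. Such $f$ are dense because $F$ is injective. Write $f=\sum_{k\geq0}f_k$, where $f_k$ contains the eigenvectors with $2^{-k-1}<\abs{\mu_n}/\norm F\leq2^{-k}$. Put $\beta_k:=2^{-k/2}\norm{f_k}$. Then
\[
\sum_k\beta_k^2\leq C\inner{\abs Ff,f},\qquad\norm{Ff_k}\leq C2^{-k/2}\beta_k,\qquad\norm{Sf_k}\leq C\beta_k,
\]
where the last bound comes from \eqref{eq:help}. For $k\geq l$, use \eqref{eq:bilinear} with the largest $n$ for which $A^n\leq2^{(k-l)/4}$. This gives, for some $\theta>0$,
\[
\abs{b(f_k,f_l)}\leq C\bigl(A^n2^{-(k-l)/2}+2^{-n}\bigr)\beta_k\beta_l\leq C2^{-\theta(k-l)}\beta_k\beta_l.
\]
By \eqref{eq:defect}, $b(f_l,f_k)$ differs from $b(f_k,f_l)$ by at most $C2^{-\tau(k+l)/2}\beta_k\beta_l$. After decreasing $\theta$, we therefore have
\[
b(f,f)\leq C\sum_{k,l}2^{-\theta\abs{k-l}}\beta_k\beta_l\leq C\inner{\abs Ff,f}.
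\]
Since $\norm{Ff}^2\leq\norm F\inner{\abs Ff,f}$, the first inequality in \eqref{eq:equiv} follows from \eqref{eq:coercive}.

For any $f\in H$, put $\tilde f:=\sgn(F)f$. The first inequality in \eqref{eq:equiv} gives $\norm{S\tilde f}^2\leq C\inner{\abs Ff,f}$, so
\[
\inner{\abs Ff,f}=\inner{TSf,S\tilde f}\leq C\norm{Sf}\inner{\abs Ff,f}^{1/2}.
\]
This proves the second inequality in \eqref{eq:equiv}.

\emph{Step 5: the converse.} Assume \eqref{eq:equiv}, and let $P_X$ be the orthogonal projection onto $X$. With $\tilde f$ as above, $\norm{S\tilde f}\leq C\norm{Sf}$, and so
\[
c\norm{Sf}^2\leq\inner{TSf,S\tilde f}\leq C\norm{P_XTSf}\norm{Sf}.
\]
By density, $P_XT$ is bounded below on $X$. As $S^*TE=0$ is equivalent to $P_XTE=0$, the conductivity is not neutral.
\end{proof}

\section{The exceptional contrasts}\label{sec:generic}

We return to arbitrary $d\geq2$. The next theorem uses only Assumption~\ref{as:basic}.

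\begin{theorem}\label{thm:generic}
The set of $t\in I$ for which $\gamma_t$ is neutral is at most countable. The set of $t\in I$ for which $\gamma_t$ is not tame has Hausdorff dimension zero.
\end{theorem}

\begin{proof}
For each neutral $\gamma_t$, choose a non-zero $E_t\in X$ with $T_tE_t\perp X$. By \eqref{eq:shift}, the non-zero vectors $R_tE_t$ are mutually orthogonal. The first claim follows because $L^2(D)^d$ is separable.

It suffices to prove the second claim near a given $t_0\in I$. By Lemma~\ref{lem:fact} there is an interval $I_0$ around $t_0$ such that
\begin{equation}\label{eq:short}
\norm{(R_t-R_{t_0})E}\leq\tfrac14\norm{R_tE}\qquad\text{for $t\in I_0$ and all $E$}.
\end{equation}
For integers $k,r\geq1$, let $\mathcal E_{k,r}$ be the set of $t\in I_0$ for which some $f\in H$ satisfies
\begin{equation}\label{eq:bad}
\norm{R_tSf}=1,\qquad e^{-k}\norm f^2+e^k\norm{F_tf}^2\leq k^{-r}.
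\end{equation}
If $t\notin\mathcal E_{k,r}$ for some $r$ and all large $k$, then $\gamma_t$ is tame. This is because $R_t$ is bounded below, and because \eqref{eq:tame} holds for any finite set of $k$ by the boundedness of $S$. So if $\gamma_t$ is not tame, then for every $r$ the point $t$ lies in $\mathcal E_{k,r}$ for infinitely many $k$.

We now cover $\mathcal E_{k,r}$ for large $k$. Let $t_1<\dots<t_N$ be points of this set with consecutive distances at least $8k^{-r}$. Choose $f_i$ as in \eqref{eq:bad}, and put $y_i:=R_{t_i}Sf_i$. By \eqref{eq:shift} and \eqref{eq:bad},
\[
\abs{t_i-t_l}\,\abs{\inner{y_i,y_l}}=\abs{\inner{F_{t_i}f_i,f_l}-\inner{f_i,F_{t_l}f_l}}\leq2k^{-r}.
\]
Hence $\abs{\inner{y_i,y_l}}\leq(4\abs{i-l})^{-1}$ for $i\neq l$. The Hilbert--Schmidt norm of $G:=\sum_i\inner{\cdot,y_i}y_i$ therefore satisfies
\[
\norm G_{\mathrm{HS}}^2=\sum_{i,l}\abs{\inner{y_i,y_l}}^2\leq2N.
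\]
Let $P$ be the orthogonal projection onto $\ran(R_{t_0}S_k)$, with $S_k$ from Lemma~\ref{lem:rank}. Since $\norm{f_i}\leq e^{k/2}$, the bound \eqref{eq:short} gives, for large $k$,
\[
\norm{y_i-R_{t_0}S_kf_i}\leq\tfrac14+Ce^{-k/2}\leq\tfrac12.
\]
Thus $\norm{Py_i}^2\geq3/4$, and
\[
\tfrac34N\leq\operatorname{tr}(PG)\leq\norm P_{\mathrm{HS}}\norm G_{\mathrm{HS}}\leq(Ck^d)^{1/2}(2N)^{1/2}.
\]
It follows that $N\leq Ck^d$. Taking a maximal family of such points, we cover $\mathcal E_{k,r}$ by at most $Ck^d$ intervals of length $16k^{-r}$.

If $s>(d+1)/r$, then $\sum_kk^dk^{-rs}<\infty$. The points lying in infinitely many $\mathcal E_{k,r}$ then form a set of zero $s$-dimensional Hausdorff measure. Since $r$ is arbitrary, the theorem follows.
\end{proof}

\section{Reconstruction of \texorpdfstring{$D$}{D} for measurable conductivities}\label{sec:weighted}

For a tame conductivity, the terms of the Picard series behave very differently inside and outside $D$.

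\begin{theorem}\label{thm:weighted}
Let $d\geq2$, and let $\gamma$ be tame with exponent $r$. For every unit vector $p$ the following hold.
\begin{enumerate}[(i)]
\item If $z\in D$, then $a_n(z,p)\leq C\ell_n^{\,r}$ for all $n$.
\item If $z\in\Omega\setminus\overline D$, then $\sup_n\abs{\mu_n}^\theta a_n(z,p)=\infty$ for some $\theta>0$.
\end{enumerate}
In particular, \eqref{eq:weighted} holds for all $z\in\Omega\setminus\partial D$. For an arbitrary $\gamma$ as in Assumption~\ref{as:basic}, these conclusions hold for $\gamma_t$ for all $t\in I$ outside a set of Hausdorff dimension zero.
\end{theorem}

\begin{proof}
Write $\varphi:=\varphi_{z,p}$ and $c_n:=\inner{\varphi,\psi_n}$. If $z\in D$, then $\abs{c_n}\leq C\norm{S\psi_n}$ by Lemma~\ref{lem:dipole}, so (i) follows from \eqref{eq:eigen}.

For (ii), take $\tau$ from \eqref{eq:cost}, put $\theta:=\tau/4$, and suppose that the supremum is finite. Then $\abs{c_n}^2\leq C\abs{\mu_n}^{1-\theta}$. For $0<\alpha<1$ define
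\[
q_\alpha:=\sum_{\abs{\mu_n}>\alpha}\frac{c_n}{\mu_n}TS\psi_n,\qquad\text{so that}\qquad S^*q_\alpha=\sum_{\abs{\mu_n}>\alpha}c_n\psi_n.
\]
The $\psi_n$ form a basis of $H$ because $F$ is injective. By \eqref{eq:eigen} and Lemma~\ref{lem:rank},
\begin{align*}
\norm{q_\alpha}&\leq C\sum_{\abs{\mu_n}>\alpha}\abs{\mu_n}^{-\theta/2}\ell_n^{\,r/2}\leq C\alpha^{-\theta}\sum_n\abs{\mu_n}^{\theta/2}\ell_n^{\,r/2}\leq C\alpha^{-\theta},\\
\norm{\varphi-S^*q_\alpha}^2&\leq C\sum_{\abs{\mu_n}\leq\alpha}\abs{\mu_n}^{3/4}\leq C\alpha^{1/2}\sum_n\abs{\mu_n}^{1/4}\leq C\alpha^{1/2}.
\end{align*}
Now \eqref{eq:cost} gives $1\leq C\alpha^{\tau/4-\theta(1-\tau)}=C\alpha^{\tau^2/4}$, which is false for small $\alpha$. This proves (ii).

In case (i), the series in \eqref{eq:weighted} converges because $\ell_n\geq cn^{1/d}$. In case (ii), its terms are unbounded because $e^{-\sqrt{\ell_n}}\geq c\abs{\mu_n}^\theta$. The last assertion follows from Theorem~\ref{thm:generic}.
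\end{proof}

\section{Reconstruction of \texorpdfstring{$D$}{D} for smooth interfaces}\label{sec:smooth}

Under Assumption~\ref{as:smooth}, the weight in \eqref{eq:weighted} can be removed. We need to gain powers of $\ell_n$ at interior points, and they come from the following lemma. In this section $\nu$ is the outer normal of $D$.

\begin{lemma}\label{lem:flat}
Let $\partial D$ be smooth, and let $\rho\in C_c^\infty(\Omega)$ vanish to infinite order on $\partial D$. For every $m\geq1$ there is $C_m$ such that
\[
\Bigl|\int_{\Omega\setminus\overline D}w_q\,\rho\di x\Bigr|\leq C_mL^{-m}
\]
whenever $L\geq1$ and $q\in L^2(D)^d$ satisfies $\norm q\leq1$ and $\norm{S^*q}\leq e^{-L}$.
\end{lemma}

\begin{proof}
Let $w$ be $w_q$ divided by a fixed constant, chosen so that $\norm w_{L^2(\Omega)}\leq1$. For a harmonic function, the squared $L^2$-norm over a ball of radius $s$ with fixed centre is a power series in $s$ with non-negative coefficients. The Cauchy--Schwarz inequality therefore gives
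\begin{equation}\label{eq:three}
\norm w_{L^2(2B)}\leq\norm w_{L^2(B)}^{1/2}\norm w_{L^2(4B)}^{1/2}\leq\norm w_{L^2(B)}^{1/2}
\end{equation}
for every ball $B$ whose concentric dilate $4B$ lies in $\Omega\setminus\overline D$.

Fix $\delta_*>0$ so small that $B(x'+\delta\nu(x'),\delta)\subset\Omega\setminus\overline D$ for all $x'\in\partial D$ and $0<\delta\leq2\delta_*$. On the part of $\supp\rho$ at distance at least $\delta_*$ from $D$, Lemma~\ref{lem:small} gives $\abs w\leq Ce^{-\tau L}$, which is sufficient.

Each remaining point has the form $x=x'+\delta\nu(x')$ with $0<\delta=\dist(x,D)<\delta_*$. Put
\[
\delta_i:=(9/8)^i\delta,\qquad B_i:=B\bigl(x'+\delta_i\nu(x'),\delta_i/4\bigr),
\]
and let $J$ be the first index with $\delta_J\geq\delta_*$. The ball $B_J$ lies in a fixed compact subset of $\Omega\setminus\overline D$, so $\norm w_{L^2(B_J)}\leq Ce^{-\tau L}$. We have $B_i\subset2B_{i+1}$, and $2^{-J}\geq c\delta^6$ because $(9/8)^6>2$. The mean value property and $J$ applications of \eqref{eq:three} give
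\[
\abs{w(x)}\leq C\delta^{-d/2}\norm w_{L^2(B_J)}^{2^{-J}}\leq C\delta^{-d/2}e^{-cL\delta^6}.
\]
Since $\abs{\rho(x)}\leq C_m\delta^{6m+d/2}$, we conclude that $\abs{w(x)\rho(x)}\leq C_m\delta^{6m}e^{-cL\delta^6}\leq C_mL^{-m}$.
\end{proof}

\begin{theorem}\label{thm:smooth}
Let $d\geq2$, and let Assumption~\ref{as:smooth} hold. If $\gamma$ is tame and not neutral, then the range test is correct. Consequently, among the $t\in I$ for which $\gamma_t$ satisfies Assumption~\ref{as:smooth}, those for which the range test is not correct form a set of Hausdorff dimension zero.
\end{theorem}

\begin{proof}
The second assertion follows from the first and Theorem~\ref{thm:generic}. For the first, $F$ is injective, and the Picard series diverges outside $\overline D$ by Theorem~\ref{thm:weighted}(ii). It remains to prove convergence for a fixed $z\in D$.

Let $N_\gamma$ and $N_1$ be the Dirichlet-to-Neumann maps of $D$ for the conductivities $\gamma$ and $1$. For a conductivity $\sigma$ that is smooth on $\overline D$, this map is a pseudodifferential operator of order one with principal symbol $\sigma\abs\xi$; see \cite{LeeUhlmann}. Changing $\sigma$ on a compact subset of $D$ adds an operator from $H^{1/2}(\partial D)$ to $C^\infty(\partial D)$. Indeed, the difference of the two solutions has zero trace and solves an equation with smooth coefficients near $\partial D$. Since $(\gamma-1)\abs\xi$ is elliptic, the symmetric operator
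\[
N:=N_\gamma-N_1:H^{1/2}(\partial D)\to H^{-1/2}(\partial D)
\]
is Fredholm, and $h$ is smooth whenever $Nh$ is smooth.

Differentiating the Poisson kernel gives $\kappa\in C^\infty(\partial D)$ such that $p\cdot\nabla v(z)=\int_{\partial D}\kappa v\di S$ for all harmonic $v\in H^1(D)$. Suppose that $Nh_0=0$. Let $v$ and $V$ solve the Dirichlet problem in $D$ with datum $h_0$ for the conductivities $1$ and $\gamma$. They satisfy \eqref{eq:match} with $\varepsilon=0$. As $\gamma$ is not neutral, Lemma~\ref{lem:match} gives $\nabla v=0$. Thus $\kappa$ annihilates $\ker N$, and there is $h\in C^\infty(\partial D)$ with $Nh=\kappa$.

Choose $\phi\in C_c^\infty(\Omega)$ such that $\phi=h$ and $\partial_\nu\phi=N_\gamma h$ on $\partial D$, and such that $\rho:=\Delta\phi$ vanishes to infinite order on $\partial D$. This is possible because the last requirement determines the higher normal derivatives of $\phi$ recursively, and Borel's lemma realizes them.

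For $f\in H$, put $W:=u_f-u_f^\gamma=w_{TSf}$. Its normal derivative on $\partial D$, taken from outside, is
\[
\partial_\nu W=N_1u_f-N_\gamma u_f^\gamma=N_\gamma W-Nu_f.
\]
Use the symmetry of $N$ and $N_\gamma$, followed by Green's formula in $\Omega\setminus\overline D$. With boundary integrals read as dual pairings, we get
\begin{equation}\label{eq:representation}
p\cdot\nabla u_f(z)=\int_{\partial D}h\,Nu_f\di S=\int_{\partial D}(W\partial_\nu\phi-\phi\,\partial_\nu W)\di S=-\int_{\Omega\setminus\overline D}w_{TSf}\,\rho\di x.
\end{equation}

By \eqref{eq:eigen}, $\norm{TS\psi_n}\leq e_n:=C\abs{\mu_n}^{1/2}\ell_n^{\,r/2}$, where we take $C\geq1$. For large $n$, the field $q:=TS\psi_n/e_n$ satisfies $\norm q\leq1$ and
\[
\norm{S^*q}=\abs{\mu_n}/e_n\leq\abs{\mu_n}^{1/2}=e^{-(\ell_n-1)/2}.
\]
Lemma~\ref{lem:flat} and \eqref{eq:representation} now give $a_n(z,p)\leq C_m\ell_n^{\,r-2m}$ for every $m$. Since $\ell_n\geq cn^{1/d}$, the Picard series converges.
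\end{proof}

\section{Factorization-based reconstruction of indefinite inclusions}\label{sec:summary}

The preceding theorems justify the following procedure. Its only inputs are $\Omega$, $\Gamma$, the background value, and $\Lambda(\gamma)$.
\begin{enumerate}[(1)]
\item Compute the eigenvalues and eigenvectors of $F=\Lambda(1)-\Lambda(\gamma)$, and fix a unit vector $p$.
\item In the situation of Theorem~\ref{thm:plane} or Theorem~\ref{thm:smooth}, accept $z$ if $\sum_na_n(z,p)<\infty$.
\item For a general tame conductivity, accept $z$ if $\sum_ne^{-\sqrt{\ell_n}}a_n(z,p)<\infty$.
\end{enumerate}
The set of accepted points contains $D$ and is contained in $\overline D$.

\begin{remark}
Fix the layers of a PCLC in the sense of \cite{Garde}, with background value $1$, and let $D$ be the interior of the first layer. A shift adds $t$ to all jumps on that layer. By Theorem~\ref{thm:generic}, Remark~\ref{rem:tame}(2), and Fubini's theorem, step~(3) finds the first layer for almost every choice of the jumps, whatever their signs. So does step~(2) if $\partial D$ is smooth. The same applies to the values of a piecewise constant conductivity on any fixed finite measurable partition of $D$, as far as step~(3) is concerned.
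\end{remark}

\begin{remark}\label{rem:open}
The exceptional sets in Theorems~\ref{thm:weighted} and~\ref{thm:smooth} can be non-empty. A coated ball with suitably tuned core and shell conductivities leaves every uniform field undisturbed \cite[Chapter~7]{Milton}. If $\Gamma=\partial\Omega$, the current $f$ with $\nabla u_f=p$ then lies in $\ker F$, while $\inner{\varphi_{z,p},f}=1$. So $\gamma$ is not tame, and no dipole voltage lies in $\ran\abs F^{1/2}$.

This example changes sign inside a single component. In the plane, Theorem~\ref{thm:plane} shows that there are no exceptions under Assumption~\ref{as:signs} with $K=\emptyset$. Whether the same is true for $d\geq3$ remains open. For $d\geq3$ we have also not proved the unweighted test for non-smooth interfaces.
\end{remark}

\section{Failure of the range test when the two parts touch}\label{sec:failure}

Let $d=2$, and let $D$ be a disc with $\overline D\subset\Omega$. Split $D$ along a diameter, and let $\gamma$ take the constant values $\sigma_+$ and $\sigma_-$ on the two halves. We consider values in the open set
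\[
\mathcal P:=\bigl\{(\sigma_+,\sigma_-)\bigm|0<\sigma_-<1<\sigma_+,\ \ \sigma_+^{-1}+\sigma_-^{-1}<2\bigr\},
\]
which contains $(4,3/4)$, for example. The obstruction below is a wave that oscillates infinitely often near the ends of the diameter. Such singularities of the interior transmission problem were studied by Bonnet-Ben Dhia and Chesnel \cite{BC}.

\begin{theorem}\label{thm:failure}
For almost every $(\sigma_+,\sigma_-)\in\mathcal P$, the operator $F$ is injective and the weighted test \eqref{eq:weighted} is correct, but
\[
\varphi_{z,p}\notin\ran\abs F^{1/2}\qquad\text{for almost every }(z,p)\in\Omega\times\mathbb S^1.
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:generic}, Remark~\ref{rem:tame}(2), and Fubini's theorem, $\gamma$ is tame for almost every pair. Theorem~\ref{thm:weighted} then gives all the claims except the one for $z\in D$.

Map $D$ conformally onto the strip $\{(s,\eta)\mid s\in\R,\ \abs\eta<1\}$, so that $\gamma=\sigma_\pm$ for $\pm\eta>0$. This preserves integrals of the form $\int\sigma\nabla v\cdot\nabla\phi$. Call $(z,p)\in D\times\mathbb S^1$ \emph{oblique} if the derivative of the map at $z$ sends $p$ to a vector $(p_1,p_2)$ with $p_1p_2\neq0$. Almost every $(z,p)\in D\times\mathbb S^1$ is oblique.

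The condition $\varphi_{z,p}\in\ran\abs F^{1/2}$ says that, for some integer $C$, we have $\abs{\inner{\varphi_{z,p},f}}^2\leq C\inner{\abs Ff,f}$ for all $f$. It therefore defines a Borel set of $(\sigma_+,\sigma_-,z,p)$. Fix an oblique $(z,p)$, put $\varphi:=\varphi_{z,p}$, and fix a compact interval $I_0$ such that $(\sigma_++t,\sigma_-+t)\in\mathcal P$ for $t\in I_0$. By Fubini's theorem, it suffices to show that
\[
\mathcal G:=\bigl\{t\in I_0\bigm|\varphi\in\ran\abs{F_t}^{1/2}\bigr\}
\]
has measure zero. From now on all spaces are complex, with inner products linear in the first argument.

\emph{Step 1: an almost neutral field.} Fix $t\in I_0$. We show that for all small $y>0$ there is $g_y\in H$ with
\begin{equation}\label{eq:quasi}
\abs{\inner{\varphi,g_y}}\geq c,\qquad\norm{Sg_y}\leq Cy^{-1/2},\qquad\abs{\inner{Sf,T_tSg_y}}\leq Cy^{1/2}\norm{Sf}\quad\text{for all }f\in H.
\end{equation}
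The constants may depend on $t$ but not on $y$. Renaming $\sigma_\pm$, we take $t=0$ in this step.

For $\sigma\in\{1,\gamma\}$, $\xi\geq0$, and $e\in\R^2$, let $h$ solve $(\sigma h')'=\xi^2\sigma h$ on $(-1,1)$ with $(h(1),h(-1))=e$. Define the real symmetric matrix $M_\sigma(\xi)$ by
\begin{equation}\label{eq:matrix}
M_\sigma(\xi)e\cdot\bigl(\phi(1),\phi(-1)\bigr)=\int_{-1}^1\sigma(h'\phi'+\xi^2h\phi)\di\eta\qquad\text{for }\phi\in H^1(-1,1).
\end{equation}
It is analytic in $\xi^2$. Put $M:=M_\gamma-M_1$. As $\xi\to\infty$, we have $M(\xi)/\xi\to\operatorname{diag}(\sigma_+-1,\sigma_--1)$, so $\det M(\xi)<0$ for large $\xi$. As $\xi\to0$, the quadratic form of $M(\xi)$ in the basis $(1,1)$, $(1,-1)$ has the matrix
\[
\begin{pmatrix}(\sigma_++\sigma_--2)\xi^2+O(\xi^4)&O(\xi^2)\\ O(\xi^2)&4(\sigma_+^{-1}+\sigma_-^{-1})^{-1}-2+O(\xi^2)\end{pmatrix}.
\]
The first row comes from taking $\phi=1$ in \eqref{eq:matrix}, and the last entry from the piecewise linear solution at $\xi=0$. On $\mathcal P$, the harmonic mean of $\sigma_\pm$ exceeds $1$, and hence so does the arithmetic mean. Thus $\det M(\xi)>0$ for small $\xi>0$. It follows that $M(\xi_0)e=0$ for some $\xi_0>0$ and some $e\in\R^2\setminus\{0\}$.

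Let $h^1_\xi$ and $h^\gamma_\xi$ be the solutions above with this fixed $e$. For $0<y<\xi_0/2$, put
\[
v_y:=\frac1{2y}\int_{\xi_0-y}^{\xi_0+y}e^{i\xi s}h^1_\xi(\eta)\di\xi,\qquad V_y:=\frac1{2y}\int_{\xi_0-y}^{\xi_0+y}e^{i\xi s}h^\gamma_\xi(\eta)\di\xi.
\]
These functions are bounded, and by Plancherel's theorem their gradients have $L^2$-norm at most $Cy^{-1/2}$. Transferred to $D$, they belong to $H^1(D)$ and have the same trace, and $v_y$ is harmonic.

Let $\phi\in H^1(D)$ be transferred to the strip, and let $\hat\phi$ be its Fourier transform in $s$. The integral of $\norm{\hat\phi(-\xi,\cdot)}_{H^1(-1,1)}^2$ over $\abs{\xi-\xi_0}<\xi_0/2$ is at most $C\norm{\nabla\phi}^2$. Plancherel's theorem, \eqref{eq:matrix}, and the bound $\abs{M(\xi)e}\leq C\abs{\xi-\xi_0}$ give
\[
\Bigl|\int_D(\gamma\nabla V_y-\nabla v_y)\cdot\nabla\phi\di x\Bigr|\leq\frac Cy\int_{\xi_0-y}^{\xi_0+y}\abs{M(\xi)e}\,\norm{\hat\phi(-\xi,\cdot)}_{H^1(-1,1)}\di\xi\leq Cy^{1/2}\norm{\nabla\phi}.
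\]
So Lemma~\ref{lem:match} applies to the real and imaginary parts, with $\varepsilon=Cy^{1/2}$. In particular $\nabla v_y\in X$, and we can choose $g_y$ with $\norm{Sg_y-\nabla v_y}\leq y^{1/2}$. The last two bounds in \eqref{eq:quasi} follow.

By the mean value property, $p\cdot\nabla u_{g_y}(z)-p\cdot\nabla v_y(z)\to0$ as $y\to0$. Hence, with $h:=h^1_{\xi_0}$ and $(s,\eta)$ the image of $z$,
\[
p\cdot\nabla u_{g_y}(z)\to e^{i\xi_0s}\bigl(i\xi_0p_1h(\eta)+p_2h'(\eta)\bigr).
\]
The limit is not zero, because $p_1p_2\neq0$ and the real functions $h$ and $h'$ have no common zero. This proves \eqref{eq:quasi}.

\emph{Step 2: complex shifts.} Let $\mathbb D$ be the open half-disc in the upper half-plane with diameter $I_0$. The operators $R_\zeta$, $T_\zeta$, and $F_\zeta:=S^*T_\zeta S$ are defined and holomorphic for $\zeta$ near $\overline{\mathbb D}$, and $R_\zeta$ is uniformly bounded above and below. The proof of \eqref{eq:shift} gives
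\begin{equation}\label{eq:cshift}
\inner{T_\zeta E,E'}-\inner{E,T_{\zeta'}E'}=(\zeta-\overline{\zeta'})\inner{R_\zeta E,R_{\zeta'}E'}.
\end{equation}
In particular, $\im\inner{F_\zeta f,f}=\im\zeta\,\norm{R_\zeta Sf}^2$. For $\alpha>0$ and $\zeta\in\overline{\mathbb D}$ we may therefore set
\[
f:=(F_\zeta+i\alpha)^{-1}\varphi,\qquad m_\alpha(\zeta):=-\inner{f,\varphi}.
\]
The function $m_\alpha$ is holomorphic near $\overline{\mathbb D}$, and
\[
\im m_\alpha(\zeta)=\im\zeta\,\norm{R_\zeta Sf}^2+\alpha\norm f^2\geq0\qquad\text{on }\overline{\mathbb D}.
\]
Take $\zeta=t+iy$, with $t$ in the interior of $I_0$ and $y$ small. By \eqref{eq:cshift} with $\zeta'=t$,
\[
\inner{\varphi,g_y}=\inner{Sf,T_tSg_y}+iy\inner{R_\zeta Sf,R_tSg_y}+i\alpha\inner{f,g_y}.
\]
Together with \eqref{eq:quasi}, this yields
\[
c\leq Cy^{1/2}\norm{Sf}+\alpha\norm f\norm{g_y}\leq\bigl(C+\alpha^{1/2}\norm{g_y}\bigr)\bigl(\im m_\alpha(\zeta)\bigr)^{1/2}.
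\]
Since $g_y$ does not depend on $\alpha$, there is $c(t)>0$ such that
\begin{equation}\label{eq:absorb}
\liminf_{\alpha\to0}\im m_\alpha(t+iy)\geq c(t)\qquad\text{for all small }y>0.
\end{equation}

\emph{Step 3: boundary values.} This is the classical Khinchin--Ostrowski argument. The functions $G_\alpha:=\exp(im_\alpha)$ are bounded by $1$ on $\overline{\mathbb D}$. Along some sequence $\alpha\to0$, their boundary values converge weak-$*$ in $L^\infty(\partial\mathbb D)$ to a function $G^*$. Along this sequence, $G_\alpha$ converges pointwise in $\mathbb D$ to the Poisson integral $G$ of $G^*$.

If $t\in\mathcal G$, then $\varphi\perp\ker F_t$ and the Picard series for $F_t$ converges. By dominated convergence,
\[
m_\alpha(t)=-\sum_n\frac{\abs{\inner{\varphi,\psi_n}}^2}{\mu_n+i\alpha}
\]
has a real limit as $\alpha\to0$. Hence $\abs{G^*}=1$ almost everywhere on $\mathcal G$. By Fatou's theorem, $\abs{G(t+iy)}\to1$ as $y\to0$ for almost every $t\in\mathcal G$. On the other hand, \eqref{eq:absorb} gives $\abs{G(t+iy)}\leq e^{-c(t)}<1$ for every interior point $t$ of $I_0$ and all small $y$. Therefore $\mathcal G$ has measure zero.
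\end{proof}

\end{document}
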